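# Volume preserving mean curvature flow between two equidistants: the optimal area bound and singularities of Type II

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the volume preserving mean curvature flow of a graph of revolution that meets orthogonally two equidistant hypersurfaces of a rotationally symmetric space. Cabezas-Rivas and Miquel obtained long time existence and subsequential convergence under an explicit bound on the area. We prove that: a) this holds up to a strictly larger constant, and the whole flow converges if the radial warping function is analytic; b) the new constant is optimal for every ambient space, slab and volume; c) at a finite singular time, either a cylinder appears after rescaling or the distance to the axis is $o(\sqrt{T-t})$; d) the second alternative, which is of Type II, occurs in every ambient space, and in $\mathbb R^3$ it can be modelled on the catenoid. The last statement contradicts a Type I theorem in the literature.

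**Mathematics Subject Classification (2020)** 53E10, 35K93

## 1 Introduction and Main Results

### 1.1 Background on the flow of revolution hypersurfaces

Hypersurfaces $M_t$, $t\in[0,T)$, move by *volume preserving mean curvature flow* when
$$\partial_tX=(\overline H-H)N,\qquad \overline H=\frac1{|M_t|}\int_{M_t}H\,d\mu. \tag{1.1}$$
Here $N$ is the outward unit normal, $H$ is the trace of the Weingarten map $L$, and $|M_t|$ is the area. Huisken [H1] showed that closed uniformly convex hypersurfaces of Euclidean space converge to spheres.

Athanassenas [A1] considered graphs of revolution that enclose a volume $V$ between two hyperplanes at distance $d$. She proved long time existence and convergence when $|M|\le V/d$. In [A2] she showed that thin necks pinch and that Type I singularities are asymptotically cylindrical. The dynamics near cylinders is studied in [Ha, Le]. Cabezas-Rivas and Miquel [CM1, CM2] passed to curved ambient spaces, and Koike [Ko] to tubes in symmetric spaces.

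The main theorem of [CM2] concerns a slab bounded by two equidistants. It says that the generating curve stays a graph, that singularities lie on the axis, and that an explicit bound $|M|\le C_0$ gives $T=\infty$ and convergence along a sequence of times. Three questions remain:

1. What is the best constant?
2. Does the whole flow converge?
3. How is the axis reached when the area is larger?

### 1.2 The ambient spaces and the area threshold

We work in the setting of [CM2], with $n\ge2$.

> **Setting $\mathfrak{Eq}$.** The ambient space $\overline M^{n+1}$ has the smooth metric $\overline g=dz^2+f(z)^2\big(dr^2+h(r)^2g_{\mathbb S^{n-1}}\big)$, with $h(0)=0$ and $h'(0)=1$. Either $h$ has a first positive zero $\mathfrak z$, with $h'(\mathfrak z)=-1$, or $\mathfrak z=\infty$ and $\int_0^\infty h^{n-1}=\infty$. The slab is $G=\{a\le z\le b\}$, with $f>0$ on $[a,b]$. The hypersurface $M$ is generated by a smooth function $r:[a,b]\to(0,\mathfrak z)$ and meets $\partial G$ orthogonally. The region $\Omega=\{r<r(z)\}\subset G$ has volume $V$.

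The axis is $\{r=0\}$, together with $\{r=\mathfrak z\}$ if $\mathfrak z<\infty$. We let $M_t$, $t\in[0,T)$, be the maximal solution of (1.1) that starts at $M$ and stays orthogonal to $\partial G$. We measure closeness to the axis by
$$\rho(M)=\min_M\,\min\{r,\mathfrak z-r\},\qquad \rho(t)=\rho(M_t).$$

Replace $z$ by $x=\int_a^z dz/f\in[0,\ell]$. Put $\omega=|\mathbb S^{n-1}|$ and $\delta(r)=\int_0^rh^{n-1}$, and define $g$ by $g\circ\delta=h^{n-1}$. In terms of $v=\delta(r)$, the volume and the area are
$$V=\int_0^\ell v\,dm,\quad dm=\omega f^{n+1}dx,\qquad |M|=E(v):=\omega\int_0^\ell f^n\sqrt{g(v)^2+v_x^2}\,dx .$$
Let $\bar v=V/m([0,\ell])$ be the mean of $v$. The constant of [CM2, §9] is
$$C_0=\omega\,(\min f^n)\,\min\{\bar v,\ \delta(\mathfrak z)-\bar v\}.$$

**Definition 1.** Let $\mathcal K$ be the set of Lipschitz functions $v:[0,\ell]\to[0,\delta(\mathfrak z)]$ with $\int v\,dm=V$ that take the value $0$ or the value $\delta(\mathfrak z)$. We set $C_*=\inf_{\mathcal K}E$.

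### 1.3 Statement of the main results

**Theorem 1.** *Fix $\overline g$, $a$, $b$ and $0<V<\operatorname{vol}(G)$. Then $C_*>C_0$, and the following holds for initial data in the setting $\mathfrak{Eq}$ that enclose the volume $V$.*

*a) If $|M|\le C_*$, then $T=\infty$, $\inf\rho>0$, and a sequence $M_{t_j}$, $t_j\to\infty$, converges smoothly to a revolution hypersurface of constant mean curvature. If $h$ is real analytic on $(0,\mathfrak z)$, then $M_t$ itself converges smoothly as $t\to\infty$.*

*b) For every $\varepsilon>0$ there is an $M$ with $|M|<C_*+\varepsilon$ and $T<\varepsilon$.*

*c) If $T<\infty$, then $\rho(t)=O(\sqrt{T-t})$, and exactly one of the following occurs.*

- *(I) $\limsup_{t\to T}\rho(t)/\sqrt{T-t}>0$. Along a sequence of times, the parabolic rescalings of $M_t$ about a point of the axis converge in $C^1_{loc}$ to a round cylinder, or to half of one if the point lies in $\partial G$.*
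- *(II) $\rho(t)=o(\sqrt{T-t})$ and $(T-t)\max_{M_t}|L|^2\to\infty$.*

Thus $C_*$ is the largest constant for which the long time existence statement of [CM2] is true. Appendix B compares $C_*$ with $C_0$ in Euclidean space. The analyticity assumption holds in all the space form models of [CM2] and places no restriction on $f$. We do not know whether it can be removed.

**Theorem 2.** *Fix $\overline g$, an interior value $a$ of the coordinate $z$, a radius $r_0\in(0,\mathfrak z)$ and $\varepsilon>0$. Let $b-a$ be small enough and let $V=\operatorname{vol}(G\cap\{r<r_0\})$. Then there is an $M$ in the setting $\mathfrak{Eq}$, enclosing the volume $V$ and with $|M|<(1+\varepsilon)C_*$, for which $T<\infty$ and alternative (II) holds.*

*Between two parallel planes of $\mathbb R^3$, $M$ can be chosen so that, for some $t_j\to T$, the dilations of $M_{t_j}$ by $1/\rho(t_j)$ converge in $C^1_{loc}$ to half a catenoid.*

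By scaling, Theorem 2 applies to any Euclidean slab and every sufficiently large volume. It therefore contradicts [AK, Theorem 1.1], which asserts that $\max|L|^2\le C/(T-t)$ for all such flows in $\mathbb R^3$. That proof relies on [AK, Lemma 4.1], by which the region where $H$ is below half of a positive lower bound for $\overline H$ stays away from the axis. The argument for the lemma gives a limit point of this region at time $T$ a backward neighbourhood on which $H<\overline H$. As far as we can see, this presupposes continuity of $H$ up to the singular time.

Several of our tools have precedents.

- Bounds in $L^2$ for the nonlocal term appear in [MSS, LM].
- Tori as barriers go back to Angenent [An].
- The monotonicity formula is Huisken's [H2]; Euclidean versions for (1.1) are in [A2, LM].
- The convergence argument is Simon's [Si].
- Borderline solutions of the unconstrained flow were found by connectedness in [AAG] and by Chen and Sun [CS]. In [CS] the borderline neck closes in infinite time. Here the volume constraint forces it to close in finite time.

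Section 2 collects the equations and bounds $\overline H$. Section 3 studies $C_*$. Parts a), b) and c) of Theorem 1 are proved in Sections 4, 5 and 6, and Theorem 2 in Section 7. Appendix A contains a computation and Appendix B the Euclidean example.

## 2 The generating curve and the averaged mean curvature

Let $\Gamma_t$ be the graph of $r(\cdot,t)$ in the $(x,r)$-plane. Distances, gradients and the arclength $s$ refer to the flat metric of this plane. The unit tangent is $e=(\cos\theta,\sin\theta)$ with $|\theta|<\pi/2$, and the unit normal is $\nu=(-\sin\theta,\cos\theta)$. We write
$$W=1/\cos\theta,\qquad w=f^nh^{n-1},\qquad \alpha=f^{-2},\qquad \lambda=\overline H .$$
Since $\overline g=f^2(dx^2+dr^2+h^2g_{\mathbb S^{n-1}})$, the area element is $\omega w\,ds$ and
$$\mathcal H:=fH=-\theta_s+\nu\cdot\nabla\log w. \tag{2.1}$$
The curve moves with normal speed $U=-\alpha\mathcal H+\lambda/f$. Equivalently,
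$$r_t=\alpha\Big(\frac{r_{xx}}{W^2}-(n-1)\frac{h'}h+n\frac{f_x}f\,r_x\Big)+\frac{\lambda W}f,\qquad r_x(0,t)=r_x(\ell,t)=0. \tag{2.2}$$

We use three known facts.

**(F1)** [CM2, §§3, 5] The maximal solution is unique and remains a graph. It is $C^2$ in $x$ up to $t=0$ and smooth afterwards. The volume is constant, and $\frac d{dt}|M_t|=-D$, where $D=\int_{M_t}(\lambda-H)^2d\mu$.

**(F2)** [CM2, §§8, 9] If $\inf_{[0,T)}\rho>0$, then $T=\infty$ and all derivatives of $r$ are bounded on $t\ge1$.

**(F3)** If $t_0<T$, then solutions with $C^3$-close initial data exist beyond $t_0$ and are $C^1$-close at time $t_0$. This is the usual continuous dependence [Lu, Chapter 8]. It applies because integrating the term $\theta_s$ by parts expresses $\lambda$ as a smooth functional of $r\in C^1$.

The formula for $E$ gives
$$\min v\le\bar v\le\max v,\qquad \max v-\min v\le\int_0^\ell|v_x|\,dx\le\frac{E(v)}{\omega\min f^n}. \tag{2.3}$$

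**Notation.** The number $A$ is an upper bound for the initial area. Unless we say otherwise, constants depend only on $\overline g,a,b,V,A$. When $\mathfrak z<\infty$, the substitution $r\mapsto\mathfrak z-r$ leads to a setting of the same kind, with $V$ replaced by $\operatorname{vol}(G)-V$. It preserves the flow, $\rho$, $C_0$ and $C_*$. We use it when we argue "by symmetry".

The next estimate does not involve the distance to the axis.

**Lemma 3.** *We have $\lambda^2\le C(1+D)$. In particular, $\int_t^{t'}\lambda^2\le C$ whenever $0\le t\le t'<T$ and $t'-t\le1$.*

**Proof.** By (2.3), the regions $\Omega$ with volume $V$ and $|M|\le A$ lie in a fixed compact set. Their perimeters are bounded, so their indicator functions have compact closure in $L^1$.

Each element of the closure is the indicator of a set $S$ with $0<\operatorname{vol}S<\operatorname{vol}G$. It is not constant, so some smooth field $Y$, compactly supported in the interior of $G$, satisfies $\int_S\operatorname{div}Y>1$. This condition is open in $L^1$. Hence finitely many fields suffice for all $\Omega$. With the appropriate one,
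$$|\lambda|\le\Big|\lambda\int_M\langle Y,N\rangle\Big|=\Big|\int_M(\lambda-H)\langle Y,N\rangle+\int_M\operatorname{div}_MY\Big|\le C(\sqrt D+1).$$
The second claim follows from $\int_0^TD\,dt\le A$. ∎

## 3 The area of graphs close to the axis

The integrand of $E$ is Lipschitz in $v_x$, and $g$ is continuous. So $E$ is uniformly continuous on bounded sets of $W^{1,1}$ functions with values in $[0,\delta(\mathfrak z)]$.

**Lemma 4.**

*(i) $C_*>C_0$.*

*(ii) If $A<C_*$, there is $\rho_0>0$ such that $\rho(M)\ge\rho_0$ for every $M$ with volume $V$ and $|M|\le A$.*

*(iii) Let $\varepsilon>0$. Up to symmetry, there is a smooth $v_1\in\mathcal K$ with $E(v_1)<C_*+\varepsilon$ that vanishes near some $x_0\in[0,\ell]$ and is constant near each endpoint.*

**Proof.** (i) Suppose that $v_j\in\mathcal K$ and $\lim E(v_j)\le C_0$. By symmetry we may assume that every $v_j$ vanishes somewhere. Put
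$$P_j=\omega\int f^ng(v_j)\,dx,\qquad Q_j=\omega\int f^n|(v_j)_x|\,dx.$$
Then $E(v_j)^2\ge P_j^2+Q_j^2$ by Minkowski's inequality, and
$$Q_j\ge\omega(\min f^n)\max v_j\ge\omega(\min f^n)\,\bar v\ge C_0.$$
Hence $P_j\to0$ and $\max v_j\to\bar v$. Since $v_j$ has mean $\bar v$, it converges to $\bar v$ in $L^1$. Therefore $P_j\to\omega g(\bar v)\int f^n\,dx>0$, a contradiction.

(ii) Otherwise, by symmetry, there are graphs $v_j$ with volume $V$, $E(v_j)\le A$ and $\mu_j=\min v_j=v_j(x_j)\to0$. Fix $B\in(\bar v,\delta(\mathfrak z))$. Choose $k$ so large that $\psi_j=\min\{B,k|x-x_j|\}$ satisfies $\int\psi_j\,dm\ge V+c$, with $c>0$ independent of $j$. There are then $\xi_j=O(\mu_j)$ such that
$$\tilde v_j=(1-\xi_j)(v_j-\mu_j)+\xi_j\psi_j$$
has volume $V$. As $\tilde v_j(x_j)=0$, we have $\tilde v_j\in\mathcal K$. By (2.3), $v_j$ is bounded in $W^{1,1}$, so $\tilde v_j-v_j\to0$ in $W^{1,1}$. Thus $C_*\le A$, a contradiction.

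(iii) Take $v_0\in\mathcal K$ with $E(v_0)<C_*+\varepsilon$ and, by symmetry, $v_0(x_0)=0$. Replace $v_0$ by $(v_0-1/j)_+$, make it constant near the endpoints, and mollify. This gives smooth functions of the required shape that converge to $v_0$ in $W^{1,1}$.

Fix also a smooth $\psi$ of the same shape, with values in $[0,B]$ and $\int\psi\,dm>V$. A convex combination with $0$ or with $\psi$, with weight tending to zero, restores the volume $V$. ∎

## 4 Area at most $C_*$ gives long time existence and convergence

We first record the Łojasiewicz–Simon inequality for our problem. The variable $v$ is convenient here because it makes the constraint linear.

**Lemma 5.** *Let $h$ be analytic on $(0,\mathfrak z)$, and let $v_\infty$ describe a hypersurface of constant mean curvature in the setting $\mathfrak{Eq}$. There are $\vartheta\in(0,\frac12]$ and $C$ such that*
$$|E(v)-E(v_\infty)|^{1-\vartheta}\le C\,\|H(v)-c\|_{L^2(dm)}$$
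*for every $c\in\mathbb R$ and every $v$ that is $H^2$-close to $v_\infty$, has the same volume, and satisfies $v_x(0)=v_x(\ell)=0$.*

**Proof.** Let $\mathcal Y\subset L^2(dm)$ be the space of functions of mean zero, and let $Q$ be the orthogonal projection onto it. Let $\mathcal X\subset H^2\cap\mathcal Y$ be the subspace with Neumann boundary conditions. The first variation formula reads $E'(v)\psi=\int H(v)\psi\,dm$. So the gradient of $E(v_\infty+\cdot)$ on $\mathcal X$ is
$$\mathcal G(\psi)=QH(v_\infty+\psi),\qquad \mathcal G(0)=0.$$
Since $g$ is analytic and $H^1(0,\ell)$ is a Banach algebra, $E(v_\infty+\cdot)$ and $\mathcal G:\mathcal X\to\mathcal Y$ are analytic near $0$.

The operator $\mathcal G'(0)$ is the compression to $\mathcal Y$ of a regular Sturm–Liouville operator. It is symmetric and Fredholm of index zero. Let $\Pi$ be the orthogonal projection onto its kernel. Then $\mathcal G+\Pi$ has a local analytic inverse $\mathcal S$. Define $F(\xi)=E(v_\infty+\mathcal S(\xi))$ for $\xi$ near $0$ in the kernel.

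For small $\psi\in\mathcal X$ we have $\psi=\mathcal S(\mathcal G(\psi)+\Pi\psi)$. Therefore $\|\psi-\mathcal S(\Pi\psi)\|_{H^2}\le C\|\mathcal G(\psi)\|$, and $\|\mathcal G\|\le C\|\mathcal G(\psi)\|$ on the segment joining these two points. Consequently
$$|E(v_\infty+\psi)-F(\Pi\psi)|\le C\|\mathcal G(\psi)\|^2,\qquad|\nabla F(\Pi\psi)|\le C\|\mathcal G(\psi)\|.$$
Łojasiewicz's finite-dimensional inequality $|F-F(0)|^{1-\vartheta}\le C|\nabla F|$ now gives the result, because $\|QH\|\le\|H-c\|$. ∎

**Proof of Theorem 1 a).** If $H$ is constant on $M$, the solution is stationary. Otherwise $|M_{t_0}|<C_*$ for small $t_0>0$. Lemma 4 (ii) then bounds $\rho$ from below, and (F2) gives $T=\infty$ with uniform estimates. Choose $t_j\to\infty$ with $D(t_j)\to0$. A subsequence of $v(t_j)$ converges smoothly to some $v_\infty$, which has constant mean curvature.

Now let $h$ be analytic, and put $\mathcal E(t)=|M_t|-E(v_\infty)$, which decreases to $0$. If $\mathcal E$ vanishes at some time, the flow is stationary from then on. So assume $\mathcal E>0$.

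The measures $dm$ and $d\mu$ are uniformly comparable, and $v_t\,dm=(\lambda-H)\,d\mu$. While $v(t)$ lies in the neighbourhood given by Lemma 5, we obtain
$$-\frac d{dt}\mathcal E^\vartheta=\vartheta\,\mathcal E^{\vartheta-1}D\ge c\sqrt D\ge c'\|v_t\|_{L^2}.$$
Hence $\|v(t)-v(t_j)\|_{L^2}\le C\mathcal E(t_j)^\vartheta$ for as long as the solution stays in that neighbourhood after $t_j$. By interpolation with the uniform bounds, a small $L^2$ distance implies a small $H^2$ distance. So for large $j$ the solution never leaves the neighbourhood. It follows that $v(t)\to v_\infty$ in $L^2$, and then smoothly. ∎

## 5 Long thin necks pinch

**Definition 2.** We say that $M$ has a *$(\kappa,\Lambda)$-neck* if, for some $x_0\in[0,\ell]$, we have $r<\kappa\Lambda$ on $[x_0-\Lambda,x_0+\Lambda]\cap[0,\ell]$, or the same holds for $\mathfrak z-r$.

Lemma 3 only says that the term $\lambda$ displaces the curve by $O(\sqrt t)$, which is the same order as the motion of a neck. The idea is to find a scale at which the constant in this bound is small.

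**Proposition 6.** *There are $\kappa,\Lambda_0>0$ with the following property. If $|M|\le A$ and $M$ has a $(\kappa,\Lambda)$-neck with $\Lambda\le\Lambda_0$, then $T\le\Lambda^2\max f^2/40$.*

**Proof.** By symmetry the neck is near $r=0$. Put $\alpha_0=\alpha(x_0)$ and $\tau(\mu)=\mu^2/(40\alpha_0)$. Choose $\Lambda_0<\mathfrak z/4$, independent of $x_0$, such that $\tau(\Lambda_0)\le1$ and $0.9\,\alpha_0\le\alpha\le1.1\,\alpha_0$ for $|x-x_0|\le\Lambda_0$. Since $h'/h=1/r+O(1)$ and $n\ge2$, equation (2.2) gives
$$r_t\le\alpha\Big(\frac{r_{xx}}{W^2}-\frac1r\Big)+K'(t)W\quad\text{where }r\le2\Lambda_0,\qquad K(t):=C_1\int_0^t(1+|\lambda|). \tag{5.1}$$
Suppose that $T>\tau(\Lambda)$.

*Choice of the scale.* Hardy's inequality and Lemma 3 give
$$\int_0^{\tau(\Lambda)}\frac{K^2}{t^2}\,dt\le4\int_0^{\tau(\Lambda)}K'^2\,dt\le C_2 .$$
If $K(\tau(\mu))>\mu/100$ for all $\mu\in[100\kappa\Lambda,\Lambda]$, the left side is at least $\frac{\alpha_0}{125}\log\frac1{100\kappa}$. Fix $\kappa<1/100$ so small that this exceeds $C_2$ for every $x_0$. Then some $\mu\in[100\kappa\Lambda,\Lambda]$ satisfies $K(\tau(\mu))\le\mu/100$.

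*The barrier.* For $0\le t\le\tau(\mu)$ put
$$c(t)=1.01\,\mu-3.5\,\frac{\alpha_0t}\mu,\qquad R(t)=\mu-2.5\,\frac{\alpha_0t}\mu-K(t),\qquad u=c-\sqrt{R^2-(x-x_0)^2}.$$
Then $0<c\le1.01\,\mu$ and $0.9\,\mu\le R\le\mu$. Initially $u\ge\mu/100\ge\kappa\Lambda>r$. At time $\tau(\mu)$ we have $u(x_0)=c-R\le-0.005\,\mu<0$. So there is a first time at which $r-u$ vanishes at some point of $[x_0-R,x_0+R]\cap[0,\ell]$.

This point is not $x_0\pm R$, where $u$ has infinite slope. By the Neumann condition, it is an endpoint of $[0,\ell]$ only if it equals $x_0$. In every case, at this point,
$$r_x=u_x,\qquad r_{xx}\le u_{xx}=W^3/R,\qquad r_t\ge u_t=c'-R'W.$$
Moreover $c=r+R/W$, so $1/r+W/R\ge4/c$. Now (5.1) yields
$$r_t\le\alpha\Big(\frac{2W}R-\frac4c\Big)+K'W<\Big(2.5\frac{\alpha_0}\mu+K'\Big)W-3.5\frac{\alpha_0}\mu=u_t,$$
because $2.2/0.9<2.5$ and $3.6/1.01>3.5$. This is a contradiction. ∎

**Proof of Theorem 1 b).** Take $v_1$ from Lemma 4 (iii) and $A=C_*+\varepsilon$. Fix $\Lambda\le\Lambda_0$ such that $v_1=0$ for $|x-x_0|\le\Lambda$ and $\Lambda^2\max f^2/40<\varepsilon$. For $\xi\in(0,1]$, the function
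$$v^\xi=(1-\xi)v_1+\xi\bar v \tag{5.2}$$
describes a hypersurface in the setting $\mathfrak{Eq}$ with volume $V$. For small $\xi$, it has area less than $A$ and a $(\kappa,\Lambda)$-neck. Proposition 6 gives $T<\varepsilon$. ∎

## 6 The axis is reached in one of two ways

In this section $T<\infty$. For a point $P=(x_0,0)$ with $x_0\in[0,\ell]$, write $y=(x-x_0,r)$ and $d_P(t)=\min_{\Gamma_t}|y|$. Put $y_0=\min\{1,\mathfrak z/2\}$. For $|y|\le y_0$ we have
$$y\cdot\nabla\log w=n-1+O(|y|). \tag{6.1}$$

**Lemma 7.** *Let $d$ be $\min\{d_P,y_0\}$ or $\min\{\rho,y_0\}$. If $t<t'<T$ and $t'-t\le1$, then $d(t)\le d(t')+C\sqrt{t'-t}$.*

**Proof.** Consider $d_P$ first. A point of $\Gamma_t$ nearest to $P$ is an endpoint only if its abscissa is $x_0$. In every case $y=d_P\,\nu$ there, and $(|y|^2)_{ss}\ge0$ gives $-\theta_s\le1/d_P$. By (2.1) and (6.1), for almost every time with $d_P<y_0$,
$$d_P'=U\ge-C/d_P-C|\lambda| .$$
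Put $d_1=d(t')+\sqrt{t'-t}$. If $d(t)>d_1$, integrate this inequality from $t$ to the first time at which $d=d_1$. By Lemma 3,
$$d(t)-d_1\le C\frac{t'-t}{d_1}+C\int_t^{t'}|\lambda|\le C\sqrt{t'-t}.$$
The constant does not depend on $P$, and by symmetry the same holds for points of $\{r=\mathfrak z\}$. Taking the minimum over all points of the axis gives the claim for $\rho$. ∎

By (F2), $\liminf_{t\to T}\rho=0$. So there is a point $P$ of the axis with $\liminf_{t\to T}d_P=0$. By symmetry $P=(x_0,0)$. Letting $t'\to T$ in Lemma 7, we get
$$\rho(t)\le d_P(t)\le C\sqrt{T-t}\qquad\text{for $t$ near $T$}. \tag{6.2}$$

Let $\chi=\chi(|y|)$ be a cutoff function equal to $1$ near $P$. We take its support in $|y|<y_0$, and away from whichever of the lines $x=0$, $x=\ell$ do not contain $P$. Define
$$\sigma=\alpha(x_0)(T-t),\quad \Psi=\sigma^{-n/2}e^{-|y|^2/4\sigma},\quad q=\frac{y\cdot\nu}{2\sigma},\quad J(t)=\int_{\Gamma_t}\chi\Psi(\mathcal H-q)^2w\,ds.$$
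The next lemma is proved in Appendix A.

**Lemma 8.** *The function $J$ is integrable on a neighbourhood of $T$ in $[0,T)$.*

We also need the classification of Kleene and Møller [KM, Theorem 2]. It states that a complete embedded hypersurface of revolution in $\mathbb R^{n+1}$ with $H=\frac12\langle X,N\rangle$ is a hyperplane, the cylinder of radius $\sqrt{2(n-1)}$, the sphere of radius $\sqrt{2n}$, or an embedded $\mathbb S^1\times\mathbb S^{n-1}$.

**Proposition 9.** *Suppose that $\limsup_{t\to T}\rho/\sqrt{T-t}>0$. Then, for some $t_j\to T$, the curves $\sigma^{-1/2}(\Gamma_{t_j}-P)$ converge in $C^1_{loc}$ to the line $r=\sqrt{2(n-1)}$, or to half of it if $x_0\in\{0,\ell\}$. In particular, for any $\kappa,\Lambda_0>0$, some $M_t$ has a $(\kappa,\Lambda)$-neck with $\Lambda\le\Lambda_0$.*

**Proof.** Take $t_j'\to T$ with $\rho(t_j')\ge2c\sqrt{T-t_j'}$. By Lemma 7 there is $\beta\in(0,1)$ such that $\rho(t)\ge c\sqrt{T-t}$ on $[t_j',\,t_j'+\beta(T-t_j')]$. On these intervals $\int dt/\sigma$ is a positive constant, while $\int J\,dt\to0$. So they contain times $t_j$ with $\sigma J\to0$.

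The rescaled curves satisfy $r\ge c'>0$. By (6.2), each contains a point at bounded distance from the origin. Parametrize it by arclength from that point. From (2.1) and $\sigma J\to0$ we obtain, in the rescaled variables,
$$\theta_s=\frac{(n-1)\cos\theta}r-\frac{r\cos\theta-x\sin\theta}2+\epsilon_j,\qquad\epsilon_j\to0\ \text{ in }L^2_{loc}. \tag{6.3}$$
Hence a subsequence converges in $C^1_{loc}$ to a solution of (6.3) without error term, with $r\ge c'$ and $|\theta|\le\pi/2$.

The limit is defined on $\mathbb R$ or on a half-line. In the second case $x_0\in\{0,\ell\}$, and the limit ends at a point with $x=0$ and $\theta=0$. We then extend it by reflection.

If $|\theta|=\pi/2$ at some point, then $\theta_s=0$ there, and the equation forces $x=0$. By uniqueness the curve is then the line $x=0$, which contradicts $r\ge c'$. So the curve is a graph. It generates a complete, embedded, noncompact self-shrinker that misses the axis. By [KM] this is the cylinder.

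For the last claim, take $\Lambda=k\sqrt{\sigma(t_j)}$ with $k\kappa>\sqrt{2(n-1)}$ and $j$ large. ∎

**Proof of Theorem 1 c).** The upper bound is (6.2), and Proposition 9 gives (I). In the remaining case $\rho=o(\sqrt{T-t})$. At a point where $\rho(t)$ is attained we have $\theta=0$. There the rotational principal curvature is $h'/(fh)$, so $\max|L|\ge c/\rho$. This gives (II). ∎

## 7 Singularities of Type II occur in thin slabs

We take the data of Theorem 2, so that $\bar v=\delta(r_0)$. By symmetry we assume $\bar v\le\delta(\mathfrak z)/2$, and we may assume $\varepsilon\le1/4$. Then $C_0=\omega\bar v\min f^n$ stays bounded away from zero as $b\to a$, while $\ell\to0$. We set $A=(1+\varepsilon)C_0$.

**Lemma 10.** *Let $b-a$ be small enough. If $M$ encloses the volume $V$, $|M|\le A$ and $T=\infty$, then $|M_t|<C_*$ for large $t$.*

**Proof.** By (2.3), $\max v-\min v\le\frac54\bar v$. So at each time either $\min v\in[\frac14\bar v,\bar v]$ or $\max v\in[\bar v,\frac32\bar v]$. Hence $\Gamma_t$ has a point with $\theta=0$ and with $r$ in
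$$I=\delta^{-1}\big([\tfrac14\bar v,\tfrac32\bar v]\big).$$
Choose $d_0>0$ such that the closed $d_0$-neighbourhood $I'$ of $I$ lies in $(0,\mathfrak z)$. Let $K_0$ bound $|\nabla\log w|$ for $r\in I'$. Both constants can be chosen independent of $b$, for $b$ near $a$.

Now fix $b$. Take $t_j\to\infty$ with $D(t_j)\to0$. By Lemma 3 we may assume that $\lambda(t_j)\to\lambda_\infty$. Parametrize $\Gamma_{t_j}$ by arclength from the point just found, and keep the part with $|s|\le d_0$. On it $r\in I'$, so $H-\lambda\to0$ in $L^2(ds)$. By (2.1), a subsequence converges in $C^1$ to a solution of
$$\theta_s=-f\lambda_\infty+\nu\cdot\nabla\log w,\qquad\theta(0)=0,\qquad|\theta|\le\pi/2 .$$
Its domain is a nondegenerate interval $[s_-,s_+]\subset[-d_0,d_0]$ that contains $0$. If $|s_\pm|<d_0$, the corresponding end is a limit of endpoints of $\Gamma_{t_j}$, so $\theta(s_\pm)=0$.

Suppose that $|\lambda_\infty|\min f\ge K_0+\pi/d_0$. Then $\theta_s$ has a fixed sign and $|\theta_s|\ge\pi/d_0$. The bound $|\theta|\le\pi/2$ excludes $|s_\pm|=d_0$, and strict monotonicity of $\theta$ excludes $0<|s_\pm|<d_0$. So $s_-=s_+=0$, which is impossible.

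Therefore $|\theta_s|\le K_1$, with $K_1$ independent of $b$. Assume that $2\ell<\min\{d_0,1/K_1\}$. Then $x_s=\cos\theta>1/2$ for $|s|\le2\ell$. Since $x$ ranges in $[0,\ell]$, it follows that $|s_\pm|\le2\ell<d_0$.

Thus, for large $j$, the arc we kept is all of $\Gamma_{t_j}$, and its length is at most $5\ell$. So $|M_{t_j}|\le C\ell$, with $C$ independent of $b$. For small $b-a$ this is less than $C_0<C_*$. ∎

**Proof of Theorem 2.** Choose a smooth nondecreasing $v_1$ with mean $\bar v$ and $\max v_1\le(1+\frac\varepsilon2)\bar v$, which vanishes near $0$ and is constant near $\ell$. Define $v^\xi$ by (5.2). Uniformly in $\xi\in(0,1]$,
$$E(v^\xi)\le\omega(\max f^n)\big(1+\tfrac\varepsilon2\big)\bar v+O(\ell),$$
and $E(v^1)=E(\bar v)=O(\ell)$. Fix $b$ so close to $a$ that all $E(v^\xi)<A$, that $E(\bar v)<C_0$, and that Lemma 10 applies. Then take $\kappa$ and $\Lambda_0$ from Proposition 6.

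Let $M^\xi_t$, $t\in[0,T_\xi)$, be the solution with initial datum $v^\xi$. Consider the subsets of $(0,1]$
$$\mathcal U=\{\xi:\ |M^\xi_t|<C_*\text{ for some }t<T_\xi\},$$
$$\mathcal P=\{\xi:\ M^\xi_t\text{ has a $(\kappa,\Lambda)$-neck for some }t<T_\xi\text{ and some }\Lambda\le\Lambda_0\}.$$
Both are open by (F3). The set $\mathcal U$ contains $1$, and $\mathcal P$ contains all small $\xi$. They are disjoint, because $T_\xi=\infty$ on $\mathcal U$ by Theorem 1 a), while $T_\xi<\infty$ on $\mathcal P$ by Proposition 6.

Since $(0,1]$ is connected, some $\xi$ belongs to neither set. As $\xi\notin\mathcal U$, Lemma 10 gives $T_\xi<\infty$. As $\xi\notin\mathcal P$, Proposition 9 excludes (I). So (II) holds, and $|M^\xi_0|<A<(1+\varepsilon)C_*$.

Finally, let $n=2$, $f=1$ and $h(r)=r$. The function $p=r_x$ solves
$$p_t=\big(p_x/W^2\big)_x+\lambda\,p\,p_x/W+p/r^2,$$
vanishes at the endpoints, and is initially nonnegative. By the maximum principle $p\ge0$ for all $t$. Hence $\rho(t)=r(0,t)$, and we can take $P=(0,0)$ in Section 6. By Lemma 8 there are $t_j\to T$ with $\sigma J\to0$.

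Dilate $\Gamma_{t_j}$ by $1/\rho(t_j)$. Because $\rho^2/\sigma\to0$, on bounded sets $\sigma\chi\Psi\to1$ and the rescaled $q$ tends to $0$. The integral $\int(\mathcal H-q)^2\,r\,ds$ is scale invariant, and the rescaled curves lie in $r\ge1$. So their mean curvature tends to $0$ in $L^2_{loc}(ds)$. They therefore converge in $C^1_{loc}$ to the solution of $\theta_s=\cos\theta/r$ that starts at $(0,1)$ with $\theta=0$. This is the curve $r=\cosh x$, $x\ge0$. ∎

## Appendix A. Proof of Lemma 8

Here constants may also depend on $\chi$, and we consider times $t>0$ with $\sigma\le1$. Put $\alpha_0=\alpha(x_0)$, $\Phi=\chi\Psi$ and $\Theta=\int_{\Gamma_t}\Phi w\,ds$. Since $\Gamma_t$ meets the lines $x=0$ and $x=\ell$ orthogonally,
$$\Theta'=\int(\Phi_t+U\Phi_\nu+U\mathcal H\Phi)\,w\,ds.$$
By the choice of $\chi$, we have $\Phi_s=0$ at both ends. With (2.1), this gives
$$0=\int(w\Phi_s)_s\,ds=\int\big(\nabla^2\Phi(e,e)+\nabla\Phi\cdot\nabla\log w-\mathcal H\Phi_\nu\big)\,w\,ds.$$
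We add $\alpha_0$ times the second identity to the first.

The terms that contain derivatives of $\chi$ are supported away from $P$, where $\Psi$ and $\nabla\Psi$ are bounded. By Lemma 3 they contribute at most $C\int(1+|\lambda|+|\mathcal H|)\,w\,ds\le C(1+D)$.

For the other terms we use $\Psi_\nu=-q\Psi$ and, by (6.1),
$$\Psi_t+\alpha_0\big(\nabla^2\Psi(e,e)+\nabla\Psi\cdot\nabla\log w\big)=\alpha_0\Psi\big(-q^2+O(|y|/\sigma)\big).$$
The remaining integrand is therefore $\Phi w$ times
$$(\mathcal H-q)(U+\alpha_0q)+O\Big(\frac{|y|}\sigma\Big)=-\alpha(\mathcal H-q)^2+(\mathcal H-q)\Big((\alpha_0-\alpha)q+\frac\lambda f\Big)+O\Big(\frac{|y|}\sigma\Big).$$
Since $|\alpha-\alpha_0|\le C|y|$, this is at most
$$-\frac\alpha2(\mathcal H-q)^2+C\Big(\lambda^2+\frac{|y|^4}{\sigma^2}+\frac{|y|}\sigma\Big).$$
Where $|y|\le\sigma^{2/5}$, the last two terms are at most $C\sigma^{-3/5}$. Where $|y|\ge\sigma^{2/5}$, their product with $\Phi$ is bounded. Using Lemma 3 again, we obtain
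$$\Theta'+cJ\le C\big(D+\sigma^{-3/5}\big)(1+\Theta).$$
The function $D+\sigma^{-3/5}$ is integrable up to $T$. So $\Theta$ is bounded by Gronwall's lemma, and then $J$ is integrable. ∎

## Appendix B. The threshold between two hyperplanes

Let $f=1$, $h(r)=r$ and $b-a=d$, so that $C_0=V/d$. Let $\beta$ be the volume of the unit ball of $\mathbb R^{n+1}$. A half-ball of volume $V$ has a curved boundary of area
$$\mathcal I(V)=(n+1)(\beta/2)^{1/(n+1)}V^{n/(n+1)}.$$

A function $v\in\mathcal K$ vanishes at some $x_0$. The hyperplane $x=x_0$ splits the enclosed region into two parts, of volumes $V_1$ and $V_2$, each resting on one wall. The isoperimetric inequality in a half-space gives $E(v)\ge\mathcal I(V_1)+\mathcal I(V_2)\ge\mathcal I(V)$. Hence
$$C_*\ge\mathcal I(V),\qquad\text{with equality if }V\le\beta d^{n+1}/2,$$
because in that range the half-ball itself belongs to $\mathcal K$.

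In $\mathbb R^3$, the cylinder of volume $V$ satisfies the bound $|M|\le C_0$ of [A1, CM2] only when $V\ge4\pi d^3$. It satisfies $|M|\le C_*$ exactly when $V\ge\frac{16}{81}\pi d^3$.
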